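\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}\,}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cB}{{\cal B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tovia}{\rightsquigarrow}
\newcommand{\tod}{\stackrel{{\cal D}}{\longrightarrow}}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}

\begin{document}
\title{\bf The strong giant in a random digraph with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take the directed configuration model with prescribed indegrees and outdegrees, subject to no conditions. We show that a giant strong component appears with non-vanishing probability if and only if a certain one-dimensional random walk has a non-vanishing chance of surviving for long enough. This leads to an explicit series test, in which a truncated Molloy--Reed condition must be checked at every scale. When the degree distribution converges, we find the limit law of the proportionate size of the giant under a non-degeneracy condition, with no moment assumptions. The usual branching process formula has to be multiplied by an independent Bernoulli variable, which may vanish even when both branching processes are certain to survive.
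\end{abstract}

\section{Introduction}

Let $n\in\N:=\{1,2,\ldots\}$, and for $i\in[n]:=\{1,\ldots,n\}$ let $a_i,b_i\in\Z_+:=\N\cup\{0\}$ satisfy $\sum_i a_i=\sum_i b_i=m\geq1$. Give vertex $i$ a set of $a_i$ {\em heads} and a set of $b_i$ {\em tails}. Match the tails to the heads by a uniformly random bijection, and regard each matched pair as an arc from the owner of the tail to the owner of the head. The resulting directed multigraph $G$, in which $i$ has indegree $a_i$ and outdegree $b_i$, is the {\em directed configuration model}. In asymptotic statements $n\to\infty$, and the degrees may depend on $n$ in any way.

Write $i\tovia j$ if $G$ has a directed path from $i$ to $j$. The {\em strong components} are the classes of mutually reachable vertices, and $L_1\geq L_2\geq\cdots$ denote their sizes. A strong component whose size is of order $n$ is a {\em strong giant}.

For which degree sequences is there a strong giant, and how large is it? The standard prediction \cite{NSW} is that a giant exists when $\sum_i a_ib_i>m$, and that it consists of those vertices from which both a forward and a backward branching process survive. This goes back to Karp \cite{Karp} for the binomial random digraph. For the configuration model it was proved by Cooper and Frieze \cite{CF} under conditions which include a maximum degree of $o(n^{1/12})$. Graf \cite{Graf} allowed $o(n^{1/4})$ in the existence statement, and Cai and Perarnau \cite{CP} required only that the degree distribution converge together with its second moments. Penrose \cite{Pen} took independent outdegrees and uniformly chosen destinations. He asked whether the prediction holds uniformly over the outdegree distribution, and found that it does for outdegrees of size $o(n)$, but that the branching approximation can break down beyond this. Models with independent arcs are treated in \cite{BGJ,CO}. For a general locally convergent sequence of digraphs, van der Hofstad and Pandey \cite{HP} reduce the prediction to a condition on pairs of vertices, which has to be checked in each model.

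For undirected graphs the corresponding criterion is due to Molloy and Reed \cite{MR}, and Joos, Perarnau, Rautenbach and Reed \cite{JPRR} found its correct form for essentially all degree sequences. We know of no directed result of comparable generality.

In Theorem \ref{thwalk} we give a necessary and sufficient condition for a strong giant in $G$, valid for every degree sequence. Theorem \ref{thtest} converts it into an explicit test. In Theorem \ref{thlaw} we determine the limit law of $L_1/n$ when the degree distribution converges, and Theorem \ref{thprob} concerns the limiting probability that the giant is present.

The answer has a feature which is absent from \cite{JPRR}. An exploration of $G$ meets vertices roughly in decreasing order of indegree, but what it gains from a vertex is the outdegree. It can therefore run out of arcs at any intermediate scale, however healthy it looks at the start and would be at the end. Such a failure cannot be detected from the limiting degree distribution or from the branching processes.

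All our results apply equally to the simple digraph obtained by erasing loops and repeated arcs (see \cite{ChO}), since this has the same strong components as $G$. We do not treat the uniformly random simple digraph with given degrees, which is the model analogous to that of \cite{JPRR}. As usual, statements that hold with probability tending to one transfer to that model when the probability that $G$ is simple stays bounded away from zero.

\section{Statement of results}
\label{secstate}

Arrange the $m$ heads in a list, in uniformly random order. Say that a vertex is {\em discovered} by time $k$ if it owns one of the first $k$ heads, and let $S_k$ be the total outdegree of the vertices discovered by time $k$. For $h\in\N$, set
$$
T_h:=\min\big(\{k\in[m]: h+S_k\leq k\}\cup\{m\}\big).
$$
Thus $T_h$ is the lifetime of the walk $h+S_k-k$. Its definition involves only sampling without replacement. Given $\gamma>0$, call a pair $(a,b)\in\N^2$ {\em $\gamma$-common} if at least $\gamma n$ vertices $i$ satisfy both $a_i\geq a$ and $b_i\geq b$.

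\begin{theorem}
\label{thwalk}
For each $\gamma\in(0,1)$ there exist $\gamma'>0$ and $n_0$ such that the following hold for every degree sequence with $n\geq n_0$.

(i) If $\Pr[L_1\geq\gamma n]\geq\gamma$, then $\Pr[T_b\geq\gamma' m/a]\geq\gamma'$ for some $\gamma'$-common pair $(a,b)$.

(ii) If $\Pr[T_b\geq\gamma m/a]\geq\gamma$ for some $\gamma$-common pair $(a,b)$, then $\Pr[L_1\geq\gamma' n]\geq\gamma'$.
\end{theorem}

To decide whether the walk survives we use a truncated version of the ratio $m^{-1}\sum_i a_ib_i$. For $\alpha,\beta>0$, set
$$
\nu(\alpha,\beta):=\frac1m\sum_{i=1}^n\min(a_ib_i,\ \alpha b_i,\ \beta a_i).
$$
Given $\rho>0$, define the {\em width} at scale $x>0$ by
$$
w_\rho(x):=\sup\{y>0:\nu(m/x,\,x/y)\geq\rho\},
$$
with $\sup\emptyset:=0$. Since $\nu(\alpha,\beta)\leq\beta$, the width is finite. Since $\nu$ is nondecreasing in each argument,
\begin{equation}
w_\rho(x)/x\ \mbox{ is nonincreasing in }x.
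\label{eqmono}
\end{equation}
Given also $c>0$, set
$$
R_{\rho,c}(x,x'):=\sum_{j\in\Z_+:\ x\leq2^j\leq x'}\exp\big(-c\,w_\rho(2^j)\big).
$$

\begin{theorem}
\label{thtest}
For each $\rho>1$ there is a constant $c(\rho)>0$ such that the following hold for any sequence of degree sequences.

(i) Let $\rho>1$ and $c=c(\rho)$. Suppose that for some $\gamma>0$ there are $\gamma$-common pairs $(a,b)$, depending on $n$, for which $R_{\rho,c}(b,m/a)$ stays bounded. Then $\liminf\Pr[L_1\geq\gamma' n]>0$ for some $\gamma'>0$.

(ii) Let $\rho\in(0,1)$. Suppose that for every $\gamma>0$, the infimum of $R_{\rho,5}(b,m/a)$ over $\gamma$-common pairs tends to infinity. Then $n^{-1}L_1\toP0$.
\end{theorem}

The two parts differ only in the constant in the exponent, and in taking $\rho$ just above or just below $1$. The latter gap corresponds to the critical case of the classical criterion. Sequences falling in either gap are still covered by Theorem \ref{thwalk}.

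We turn to the size of the giant, for which we make three assumptions.
\begin{itemize}
\item[(C1)] $m\to\infty$, and the empirical distribution of $(a_i,b_i)_{i\in[n]}$ converges to the law of a random element $(A,B)$ of $\Z_+^2$.
\item[(C2)] $\liminf m^{-1}\sum_{i:b_i\neq1}a_i>0$ and $\liminf m^{-1}\sum_{i:a_i\neq1}b_i>0$.
\item[(C3)] The limit $\theta_h:=\lim\Pr[T_h\geq m/h]$ exists for each $h\in\N$. With the vertices numbered so that $b_1\geq b_2\geq\cdots$, the limits
$$
z_j:=\lim \frac{b_j}{m},\qquad k_j:=\lim a_j,\qquad \bar g(s):=\lim\frac1m\sum_i b_i\big(1-(1-s)^{a_i}\big)
$$
exist for $j\in\N$ and $s\in(0,1)$, where $k_j=\infty$ is allowed. The same is true with indegrees and outdegrees interchanged.
\end{itemize}
Condition (C3) always holds along a subsequence. Some condition such as (C2) is needed, as one sees by taking all degrees equal to $1$, so that $G$ is a random permutation. Nothing is assumed about moments or the maximum degree, and $m/n$ may be unbounded.

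The sequence $\theta_h$ is nondecreasing, and we set $\theta:=\lim_{h\to\infty}\theta_h$. Let $U_1,U_2,\ldots$ be independent $[0,1]$-valued variables with $\Pr[U_j>s]=(1-s)^{k_j}$ for $s\in(0,1)$. Set
\begin{align*}
g(s)&:=\bar g(s)+\sum_{j\geq1}z_j\big((1-s)^{k_j}-{\bf 1}\{U_j>s\}\big),\\
\sigma&:=\inf\big(\{s\in(0,1):g(s)<s\}\cup\{1\}\big).
\end{align*}
Define $\tau$ in the same way with indegrees and outdegrees interchanged. If the maximum degree is $o(m)$, then $\sigma$ and $\tau$ are constants, namely the survival probabilities of the usual backward and forward branching processes. Finally, with $0^0:=1$, set
$$
\lambda(s,t):=\E\big[(1-(1-s)^A)(1-(1-t)^B)\big],\qquad s,t\in[0,1].
$$

\begin{theorem}
\label{thlaw}
Assume (C1)--(C3). Then
$$
n^{-1}L_1\tod\xi\,\lambda(\sigma,\tau);\qquad n^{-1}L_2\toP0,
$$
where $\xi$ is Bernoulli with parameter $\theta$, and $\xi,\sigma,\tau$ are independent. If $\theta>0$, then $\sigma\tau>0$ almost surely.
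\end{theorem}

In particular, if $\Pr[AB>0]>0$ then $\theta$ is the limiting probability of a strong giant. To test its value, set
$$
\overline R(\rho,c):=\lim_{h\to\infty}\limsup_{n\to\infty}R_{\rho,c}(h,m/h),
$$
and define $\underline R(\rho,c)$ likewise with $\liminf$ in place of $\limsup$.

\begin{theorem}
\label{thprob}
Assume (C1)--(C3).

(i) Let $\rho>1$ and $c=c(\rho)$. If $\overline R(\rho,c)<\infty$ then $\theta>0$, and if $\overline R(\rho,c)=0$ then $\theta=1$.

(ii) Let $\rho\in(0,1)$. If $\underline R(\rho,5)>0$ then $\theta<1$, and if $\underline R(\rho,5)=\infty$ then $\theta=0$.
\end{theorem}

To see how the classical picture fits in, suppose also that $m/n\to\E A\in(0,\infty)$. If $\E[AB]\leq\E A$, then $\tau=0$. If $\E[AB]>\E A$, then there exist $\rho>1$ and $d$ such that $\nu(d,d)\geq\rho$ for large $n$. Hence $w_\rho(x)\geq x/d$ for $x\leq m/d$, and $\theta=1$. In either case $L_1/n\tod\lambda(\sigma,\tau)$. This contains the supercritical laws of large numbers for $L_1$ in \cite{CF,CP}. On conditioning on the degrees, it also gives the multigraph limit in \cite{Pen} when the limiting mean is finite and (C2) holds. Outdegrees of order $n$, which are excluded in \cite{Pen}, enter through the random terms in $g$.

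The idea behind the test is as follows. After $x$ steps, an exploration has used up the vertices with indegree much larger than $m/x$, which explains the first truncation in $\nu$. The second truncation prevents us from relying on a few vertices of large outdegree which might be missed. The width $w_\rho(x)$ measures how severely we can truncate and remain supercritical. It behaves like the number of independent routes across scale $x$, so that $\exp(-c\,w_\rho(x))$ plays the part of the probability of getting stuck there.

We give three examples. In each of them all degrees are at least $2$, so both branching processes are certain to survive, and the standard prediction is that $L_1/n\toP1$.

{\em Example 1.} Let $k\to\infty$ with $k=o(n)$, and set $D:=\lfloor6n/k\rfloor$. Take $k$ vertices with degrees $(D,2)$, another $k$ with degrees $(2,D)$, and the rest with degrees $(2,2)$. Then $m\sim8n$ and $\sigma=\tau=1$, so $L_1/n\tod\xi$ along any subsequence satisfying (C3). Uniformly for $\alpha,\beta\geq2$,
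$$
\nu(\alpha,\beta)=\tfrac12+\tfrac32\min(\alpha/D,1)+\tfrac32\min(\beta/D,1)+o(1).
$$
Hence $w_{3/2}(x)\geq x/2$ for $x\leq m/D$, and $w_{3/2}(x)\geq x/D$ for $x\leq m/2$, while $w_{3/4}(x)\leq20x/D$ for $x\geq20m/D$. The narrowest scale is thus of order $k$, and its width is of order $k^2/n$. By Theorem \ref{thprob} we have $\theta=0$, $0<\theta<1$ or $\theta=1$ according as $k^2/n$ tends to zero, a positive constant or infinity. The limiting degree distribution and the limiting branching processes are the same in all three cases.

{\em Example 2.} Here all scales matter at once. Let $n$ and $K$ be powers of $2$, with $K\to\infty$ and $K\leq\log n$. For each $j$ with $K/4\leq2^j\leq4n/K$, take $K$ vertices with degrees $(2^j,2^{-j}n)$. Give the remaining vertices degrees $(2,2)$. Then $m\sim10n$, and again $\sigma=\tau=1$. The vertices with degrees $(2,2)$ contribute at most $2/5+o(1)$ to $\nu(m/x,x/y)$, and the others contribute
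$$
\frac Km\sum_j\min\big(n,\ 2^{-j}mn/x,\ 2^jx/y\big).
$$
For $y\geq1$ this is $O(K/\sqrt y)$, and it is of exactly this order when $\sqrt{mny}/x$ lies in $[K/4,4n/K]$. Using (\ref{eqmono}), we find absolute constants $c_1,c_2>0$ such that $w_{3/4}(x)\leq c_1K^2$ for all $x$, and $w_{3/2}(x)\geq c_2\min(x,K^2)$ for $x\leq c_2m$. There are about $\log_2n$ scales. So $L_1/n\toP1$ if $K^2/\log\log n$ exceeds a large constant, and $L_1/n\toP0$ if it is below a small one.

{\em Example 3.} Fix $d\geq2$ and $\kappa\in(1,2)$. Let $a_i:=\lfloor d(n/i)^\kappa\rfloor$, and let $(b_i)$ be a uniformly random rearrangement of $(a_i)$. This gives asymptotically independent power law indegrees and outdegrees with infinite mean. Set $\varrho(u):=\min(u,\sqrt u)$. Then $\min(uv,u,v)\leq\varrho(u)\varrho(v)$, and comparison with an integral gives $\sum_i\varrho(a_i/\alpha)=O(n\alpha^{-1/\kappa})$. Since $m\geq n^\kappa$, it follows that $\E\nu(m/x,x/y)=O(y^{1/\kappa-1})$ uniformly in $x$. By Markov's inequality, for fixed $h$ and large fixed $y$ it is very likely that $w_{1/2}\leq y$ at half or more of the dyadic scales in $[h,m/h]$. Thus $R_{1/2,5}(h,m/h)\to\infty$ in probability. As $\gamma$-common pairs are bounded, Theorem \ref{thtest} gives $L_1/n\toP0$, however large the minimum degree $d$ may be.

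\medskip
We end this section with two constructions used throughout the proofs. Given a set $E$ of tails, let $O(E)$ be the set of tails used by directed walks whose first arc has its tail in $E$. Write $E\tovia v$ if one of these walks ends at vertex $v$. We can generate $G$ by {\em exploring} from $E$, in the manner of \cite{Karp,MR}. Initially the tails in $E$ are {\em found}. At step $k$ we match a found but unmatched tail to the $k$th head in the list, and all tails of the owner of that head become found. We stop when every found tail is matched, and then complete the matching uniformly. After $k$ steps at most $|E|+S_k$ tails have been found, with equality if no owner of a tail in $E$ has been discovered. Therefore:
\begin{itemize}
\item[(E1)] The exploration takes $|O(E)|\leq T_{|E|}$ steps, and $E\tovia v$ if and only if $v$ is discovered by time $|O(E)|$.
\item[(E2)] If $k\leq T_{|E|}$ and no owner of a tail in $E$ is discovered before time $k$, then $|O(E)|\geq k$.
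\end{itemize}

Secondly, borrowing a device from \cite{JL}, we may produce the list by giving the heads independent uniform $[0,1]$ {\em labels} and sorting them. Let $H(s)$ be the number of labels in $[0,s]$, and set $\hat S(s):=S_{H(s)}$. Then $H(s)$ is binomial with parameters $m$ and $s$. Also $\hat S(s)$ is a sum of independent terms, the $i$th being $b_i$ with probability $1-(1-s)^{a_i}$ and zero otherwise.

\section{Proof of Theorem \ref{thwalk}}

{\em Proof of (i).} Assume $\gamma n\geq2$. If $L_1\geq\gamma n$, there are at least $\gamma^2n^2/4$ ordered pairs $(u,v)$ of distinct vertices with $u\tovia v$ and $b_u\leq b_v$. Set $\gamma':=\gamma^3/16$. Then there is a vertex $u$ such that the expected number of $v\neq u$ with $u\tovia v$ and $b_v\geq b_u$ is at least $4\gamma'n$.

Set $b:=b_u\geq1$ and $Q:=\{v:a_v\geq1,\ b_v\geq b\}$, so that $|Q|\geq4\gamma'n$. Let $a$ be the $\lceil\gamma'n\rceil$th largest indegree in $Q$. Then $(a,b)$ is $\gamma'$-common, and fewer than $\gamma'n$ vertices of $Q$ have indegree above $a$. Each other vertex of $Q$ is discovered by time $\gamma'm/a$ with probability at most $\gamma'$. Applying (E1) to the tails of $u$ gives
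$$
4\gamma'n\leq\gamma'n+\gamma'n+n\,\Pr[T_b\geq\gamma'm/a],
$$
which proves (i). \qed

\medskip
For (ii) we first obtain many one-way connections. We then close two of them into a cycle by a switching which preserves the law of $G$.

\medskip
{\em Proof of (ii).} Let $Q:=\{v:a_v\geq a,\ b_v\geq b\}$ and $q:=|Q|\geq\gamma n$. For each $v\in Q$, fix an ordered set $E_v$ of exactly $b$ tails of $v$.

Set $k:=\lceil\gamma m/a\rceil$. Each vertex of $Q$ is discovered by time $k$ with probability at least $1-(1-k/m)^a\geq\gamma/2$. These events are pairwise negatively correlated. Indeed, a set of vertices of total indegree $z$ remains undiscovered with probability $\prod_{j<k}(1-z/(m-j))_+$, and this is submultiplicative in $z$. By Chebyshev's inequality, for large $n$ at least $\ell:=\lceil\gamma q/4\rceil$ vertices of $Q$ are discovered by time $k$, except with probability at most $\gamma/4$. So if $k^*$ is the time of the $\ell$th discovery in $Q$, then $\Pr[k^*\leq T_b]\geq3\gamma/4$.

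Choose $u$ uniformly from $Q$, independently of the list, and explore from $E_u$. The probability that $u$ is discovered before time $k^*$ is at most $(\ell-1)/q\leq\gamma/4$. By (E1) and (E2), with probability at least $\gamma/2$ we have $E_u\tovia v$ for at least $\ell$ vertices $v\in Q$. Hence for large $n$, if $(u,v)$ is a uniformly random pair of distinct vertices of $Q$, then
\begin{equation}
\Pr[E_u\tovia v]\geq p:=\gamma^2/16.
\label{eqoneway}
\end{equation}

Set $r:=\lceil2/p\rceil$, and let $v_1,\ldots,v_r$ be a uniformly random sequence of distinct vertices of $Q$, independent of $G$. Call the tails in $E_{v_1}\cup\cdots\cup E_{v_r}$ {\em reserved}. Define two $r\times r$ matrices of zeros and ones. Let $Y_{ij}=1$ if $i\neq j$ and $E_{v_i}\tovia v_j$. Let $X_{ij}=1$ (allowing $i=j$) if there is a directed walk ending at $v_j$ whose first arc has its tail in $E_{v_i}$, and none of whose later arcs has a reserved tail.

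If all the ones of $Y$ lie in a single row or in a single column, there are at most $r-1$ of them. So by (\ref{eqoneway}), with probability at least $p-1/r\geq p/2$ the matrix $Y$ has two nonzero rows and two nonzero columns. Suppose $Y_{ij}=1$, and take a walk witnessing this. Stopping it at its first arrival in $\{v_1,\ldots,v_r\}$ shows that row $i$ of $X$ is nonzero. Starting it at its last reserved tail shows that column $j$ of $X$ is nonzero. Thus with probability at least $p/2$, the matrix $X$ also has two nonzero rows and two nonzero columns. In that case
$$
X_{ij}=X_{i'j'}=1\quad\mbox{for some }i\neq i'\mbox{ and }j\neq j'.
$$

Now let $\pi$ be an independent uniform permutation of $[r]$. Form $G'$ from $G$ by handing the partners of the tails in $E_{v_l}$, in order, to the tails in $E_{v_{\pi(l)}}$, for each $l\in[r]$. Given $v_1,\ldots,v_r$ and $\pi$, this is a bijection on matchings. So $G'$ has the law of $G$ and is independent of $v_1,\ldots,v_r$. With conditional probability at least $r^{-2}$ we have $\pi(i)=j'$ and $\pi(i')=j$. The two walks witnessing $X_{ij}=X_{i'j'}=1$ then become walks in $G'$ from $v_{j'}$ to $v_j$ and from $v_j$ to $v_{j'}$, since only their first arcs are altered.

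Thus, with probability at least $p/(2r^2)$, two of $v_1,\ldots,v_r$ lie in the same strong component of $G'$. On the other hand, this probability is at most $r^2\,\E[L_1]/q$. Hence $\E[L_1/n]\geq p\gamma/(2r^4)$, and (ii) follows with $\gamma':=p\gamma/(4r^4)$. \qed

\section{Proof of Theorems \ref{thtest} and \ref{thprob}}

Both theorems follow from a pair of estimates for $T_h$, which hold for every degree sequence. The first shows that the walk gets through wide scales.

\begin{lemma}
\label{lemwide}
Let $\rho>1$. There are constants $c,C,\delta>0$, depending only on $\rho$, such that for all $h\in\N$ and $x\in(0,m]$,
\begin{equation}
\Pr[T_h\geq\delta x/4]\geq1-C\,R_{\rho,c}(h,x)-Ce^{-h/C}.
\label{eqwide}
\end{equation}
Moreover, for each $K>0$ there exists $\eta=\eta(\rho,K)>0$ such that $\Pr[T_h\geq\eta x]\geq\eta$ whenever $R_{\rho,c}(h,x)\leq K$.
\end{lemma}

{\em Proof.} Write $w$ for $w_\rho$. Choose $\delta\in(0,1/2)$ with $(1-\delta)\rho\geq1+4\delta$, and set $c:=\delta^3/2$. We claim that for $u,v\geq0$,
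\begin{equation}
\varphi(u,v):=-\log\big[1-(1-e^{-u})(1-e^{-v})\big]\geq(1-\delta)\min(uv,\delta u,\delta v).
\label{eqphi}
\end{equation}
We may assume $u\leq v$. If $u\leq\delta$, use $\varphi(u,v)\geq(1-e^{-u})(1-e^{-v})$ and the bound $1-e^{-z}\geq(1-\delta/2)\min(z,\delta)$. If $u>\delta$, note that $\varphi(u,u)=u-\log(2-e^{-u})$ is convex in $u$ and vanishes at $0$. Hence $\varphi(u,v)\geq\varphi(u,u)\geq(u/\delta)\varphi(\delta,\delta)\geq(1-\delta)\delta u$. This proves (\ref{eqphi}).

For $s\in(0,1)$ and $t>0$, independence and (\ref{eqphi}) give
$$
\E e^{-t\hat S(s)}\leq\exp\Big(-\sum_i\varphi(a_is,b_it)\Big)\leq\exp\big(-(1-\delta)\,mst\,\nu(\delta/s,\delta/t)\big).
$$
Let $z\in(0,m]$ with $w(z)>0$, and take $s=\delta z/m$ and $t=\delta w(z)/z$. Then $mst=\delta^2w(z)$, and $\nu(\delta/s,\delta/t)\geq\rho$ by the continuity of $\nu$. By Markov's inequality,
\begin{equation}
\Pr\big[\hat S(\delta z/m)\leq(1+3\delta)\delta z\big]\leq\exp(-\delta^3w(z)).
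\label{eqchern}
\end{equation}
This holds trivially when $w(z)=0$ as well.

If $h>x/2$ then $T_h\geq x/2$ and there is nothing to prove, so assume $h\leq x/2$. Set $x_l:=(1+\delta)^lh$ and $s_l:=\delta x_l/m$, and let $l^*$ be the largest $l$ with $x_l\leq x/2$. Let $\Omega_1$ be the event that $\hat S(s_l)>(1+3\delta)\delta x_l$ for $0\leq l\leq l^*$. Let $\Omega_2$ be the event that
$$
H(s_0)<h,\qquad H(s_{l^*+1})\geq\delta x/4,\qquad H(s_{l+1})\leq(1+3\delta)\delta x_l\quad(0\leq l\leq l^*).
$$
On $\Omega_1\cap\Omega_2$ we have
\begin{equation}
S_k>k\quad\mbox{for }H(s_0)\leq k\leq H(s_{l^*+1}),
\label{eqabove}
\end{equation}
and therefore $T_h\geq\delta x/4$.

Binomial tail bounds give $\Pr[\Omega_2^c]\leq Ce^{-h/C}$ for suitable $C\geq1$. For $l\leq l^*$, let $2^j$ be the first power of $2$ which is at least $x_l$. Then $h\leq2^j\leq x$, and $w(x_l)\geq w(2^j)/2$ by (\ref{eqmono}). Increasing $C$ if necessary, each $j$ arises from at most $C$ values of $l$. The events making up $\Omega_1$ are decreasing in the labels, so they are positively correlated by Harris' inequality \cite{Harris}. With (\ref{eqchern}), this yields
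\begin{equation}
\Pr[\Omega_1\cap\Omega_2]\geq\prod_{j:\,h\leq2^j\leq x}\big(1-e^{-cw(2^j)}\big)^C-Ce^{-h/C},
\label{eqprod}
\end{equation}
which implies (\ref{eqwide}).

Now suppose $R_{\rho,c}(h,x)\leq K$. Set $J:=\lceil3K\rceil$ and $x':=2^{-J}x$. If $h\leq2^j\leq x'$, then $cw(2^j)>2^{-J}$. For otherwise (\ref{eqmono}) would give $cw(2^{j+i})\leq1$ for $0\leq i\leq J$, and the sum would exceed $K$. So the terms of $R_{\rho,c}(h,x')$ are bounded away from $1$, and their sum is at most $K$. Hence there exists $p=p(\rho,K)>0$ such that the product in (\ref{eqprod}), with $(h,x)$ replaced by $(h',x')$, is at least $2p$ for every $h'\geq h$. Choose $h_0\in\N$ with $Ce^{-h_0/C}\leq p$. If $h\geq h_0$, we obtain $\Pr[T_h\geq\delta x'/4]\geq p$.

Finally suppose $h<h_0$. We may assume $x'\geq2h_0$, since otherwise the bound $T_h\geq1$ suffices. Define $\Omega_1$ and $\Omega_2$ using $(h_0,x')$. Their intersection has probability at least $p$. It is unaffected by reordering the heads with labels in $[0,s_0]$, of which there are fewer than $h_0$. With conditional probability at least $1/h_0!$, the order of these heads begins with one head from each of their owners that has positive outdegree. Since $S_{H(s_0)}>H(s_0)$, we then have $S_k\geq k$ for all $k\leq H(s_0)$. Together with (\ref{eqabove}), this gives $\Pr[T_h\geq\delta x'/4]\geq p/h_0!$. \qed

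\medskip
The second estimate shows that narrow scales stop the walk, and that they do so more or less independently.

\begin{lemma}
\label{lemnarrow}
Let $\rho,\zeta\in(0,1)$. Set $\eps:=(1-\rho)/10$ and $r(z):=\sum_{j\in\Z_+:\,2^j\geq z}\exp(5-5\eps2^j)$. There exists $c'=c'(\rho,\zeta)>0$ such that for all $h\in\N$, $z\geq h/\eps$ and $z'\leq\eps m$,
$$
\Pr[T_h\leq z']\geq(1-\zeta)\Big(1-\exp\big\{-c'\big(R_{\rho,5}(z,z')-r(z)\big)\big\}\Big).
$$
\end{lemma}

{\em Proof.} Set $y(x):=w_\rho(x)+1$ and $\eta:=\zeta\eps$. Call a power of two $x\in[z,z']$ {\em admissible} if $y(x)\leq\eps x$. The other powers of two contribute at most $r(z)$ to $R_{\rho,5}(z,z')$.

Say that admissible scales $x'<x$ {\em conflict} if $x'>\eta x/y(x)$. Repeatedly select a remaining admissible scale $x$ with $y(x)$ minimal, and delete it along with all remaining scales which conflict with it. If $x'=2^{\pm i}x$ is deleted at this step with $i\geq1$, then $y(x')\geq y(x)$ and $y(x')>\eta2^i$. Hence $e^{-5y(x')}\leq e^{-4y(x)}\exp(-\eta2^i)$, which is summable in $i$. So if $x_1<\cdots<x_\ell$ are the selected scales and $y_j:=y(x_j)$, then for some $c''=c''(\eta)>0$,
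\begin{equation}
\sum_{j=1}^\ell e^{-4y_j}\geq c''\big(R_{\rho,5}(z,z')-r(z)\big).
\label{eqselect}
\end{equation}
Moreover, setting $x_0:=0$, we have $x_{j-1}\leq\eta x_j/y_j$ for each $j$.

Fix $j$, and take $\alpha=m/x_j$ and $\beta=x_j/y_j$, so that $\nu(\alpha,\beta)<\rho$. Partition the vertices into sets $V^1_j,V^2_j,V^3_j$ according to which of $\alpha b_i$, $\beta a_i$, $a_ib_i$ is smallest, breaking ties arbitrarily. Set $\nu_j:=m^{-1}\sum_{i\in V^3_j}a_ib_i$. Then
\begin{equation}
\sum_{i\in V^1_j}b_i+x_j\nu_j\leq\rho x_j;\qquad\sum_{i\in V^2_j}a_i\leq my_j/x_j\leq\eps m.
\label{eqcut}
\end{equation}
Call a head {\em $j$-bad} if its owner is in $V^2_j$. Give a head {\em $j$-weight} $b_i$ if its owner $i$ is in $V^3_j$, and $j$-weight zero otherwise. The total $j$-weight of all heads is $m\nu_j\leq m$.

Let {\em block} $j$ consist of positions $x_{j-1}+1,\ldots,x_j$ of the list. Let $M_j$ be the event that block $j$ contains no $j$-bad head and has $j$-weight at most $(\nu_j+5\eps)x_j$. Let $M'_j$ be the event that the first $x_{j-1}$ positions contain no $j$-bad head and have $j$-weight at most $4\eps x_j$. On $M_j\cap M'_j$, by (\ref{eqcut}) and the inequality $h\leq\eps x_j$, we have
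$$
h+S_{x_j}\leq(\eps+\rho+5\eps+4\eps)x_j=x_j,
$$
so that $T_h\leq z'$.

Reveal the blocks in the reverse order $\ell,\ell-1,\ldots,1$. At least $(1-\eps)m$ heads remain unrevealed throughout. Given the blocks revealed before it, block $j$ avoids the $j$-bad heads with probability at least $(1-2y_j/x_j)^{x_j}\geq e^{-4y_j}$. Given this as well, it is a uniform sample from at least $(1-2\eps)m$ heads, so its mean $j$-weight is at most $(\nu_j+3\eps)x_j$. By Markov's inequality, its $j$-weight is then at most $(\nu_j+5\eps)x_j$ with probability at least $2\eps/(1+5\eps)\geq\eps$. So $M_j$ has conditional probability at least $\eps e^{-4y_j}$, and
$$
\Pr\Big[\bigcup_jM_j\Big]\geq1-\exp\Big(-\eps\sum_je^{-4y_j}\Big).
$$

Stop at the first $j$, in the order of revelation, for which $M_j$ occurs. Given what has been revealed, the first $x_{j-1}$ positions contain on average at most $2x_{j-1}y_j/x_j\leq2\eta$ heads which are $j$-bad. Their mean $j$-weight is at most $2x_{j-1}\leq2\eta x_j$. So $M'_j$ fails with conditional probability at most $2\eta+\eta/(2\eps)\leq\zeta$. The lemma now follows from (\ref{eqselect}), with $c':=\eps c''$. \qed

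\medskip
{\em Proof of Theorem \ref{thtest}.} Let $c(\rho)$ be the constant $c$ of Lemma \ref{lemwide}. Part (i) follows from the second assertion of that lemma, with $h=b$ and $x=m/a$, together with Theorem \ref{thwalk}(ii).

Suppose the conclusion of (ii) fails. By Theorem \ref{thwalk}(i), for some $\gamma'\in(0,1)$ and infinitely many $n$ there is a $\gamma'$-common pair with $\Pr[T_b\geq\gamma'm/a]\geq\gamma'$. Apply Lemma \ref{lemnarrow} with $h=b$, $z=b/\eps$, $z'=\eps\gamma'm/a$ and $\zeta=\gamma'/2$. The sum $R_{\rho,5}(z,z')$ omits only boundedly many terms of $R_{\rho,5}(b,m/a)$, so it tends to infinity, while $r(z)$ is bounded. Hence $\Pr[T_b<\gamma'm/a]\geq1-\gamma'/2-o(1)$, a contradiction. \qed

\medskip
{\em Proof of Theorem \ref{thprob}.} For any fixed $h$ and $\eta>0$ we have $\theta\geq\limsup\Pr[T_h\geq\eta m]$, by the monotonicity of $T_h$ in $h$. So (i) follows from the two assertions of Lemma \ref{lemwide} with $x=m/h$.

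For (ii), write $\underline R$ for $\underline R(\rho,5)$, and assume it is positive. Given $h$, choose $z\geq h/\eps$ so large that $r(z)\leq\underline R/2$, and take $z'=m/z$. Since $\liminf R_{\rho,5}(z,m/z)\geq\underline R$, Lemma \ref{lemnarrow} gives
$$
1-\theta_h\geq(1-\zeta)\big(1-\exp(-c'\underline R/2)\big).
$$
The right hand side does not depend on $h$, so $\theta<1$. If $\underline R=\infty$, letting $\zeta\downarrow0$ gives $\theta=0$. \qed

\section{Proof of Theorem \ref{thlaw}}

In this section we assume (C1)--(C3). As in \cite{Karp,Pen,HP}, we compare the giant with the set of vertices whose out-components and in-components are both moderately large. The new point is that the two sets agree only on a certain global event $\cE$, which turns out to be asymptotically independent of all local information.

Throughout, $e$ denotes a tail, $f$ denotes a head, and $\omega\geq2$ is an integer. Write $O(e)$ for $O(\{e\})$. Let $I(f)$ be the set of heads used by directed walks whose last arc has head $f$. Write $e\tovia f$ if $f$ is matched to a tail in $O(e)$, or equivalently if $e$ is matched to a head in $I(f)$. In the exploration from $e$, we have $e\tovia f$ exactly when $f$ is among the first $|O(e)|$ heads of the list. By this and its mirror image,
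\begin{equation}
\Pr[e\tovia f,\ |O(e)|\leq x]\leq x/m;\qquad\Pr[e\tovia f,\ |I(f)|\leq x]\leq x/m.
\label{eqsmall}
\end{equation}
Let $\phi_x$ be the proportion of tails $e$ with $|O(e)|\geq x$, and let $\psi_x$ be the proportion of heads $f$ with $|I(f)|\geq x$.

Call an event {\em $x$-forward} if it can be decided by inspecting the partners of at most $x$ tails, each chosen in the light of the earlier answers. Define {\em $y$-backward} events likewise, with heads in place of tails. For example, $\{|O(e)|\geq x\}$ is $\lceil x\rceil$-forward.

\begin{lemma}
\label{lemindep}
Let $x,y\in\N$. If $\cF$ is $x$-forward and $\cB$ is $y$-backward, then
$$
|\Pr[\cF\cap\cB]-\Pr[\cF]\Pr[\cB]|\leq2xy/m.
$$
\end{lemma}

{\em Proof.} We may assume that $2xy<m$, and that exactly $x$ distinct tails and $y$ distinct heads are inspected. Write $(m)_x:=m!/(m-x)!$. Each possible forward record is a set of $x$ matched pairs and has probability $1/(m)_x$. Each possible backward record has probability $1/(m)_y$. If two such records have no head or tail in common, they occur together with probability $1/(m)_{x+y}$, which is at least the product of their probabilities. So the total variation distance between the joint law of the records and the product law is at most the probability, under the product law, of a common head or tail. The heads in the forward record form a uniform $x$-set, and the tails in the backward record form a uniform $y$-set. Hence this probability is at most $2xy/m$. \qed

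\medskip
The next lemma is the only place where (C2) is used.

\begin{lemma}
\label{lemconnect}
For each $\delta>0$,
$$
\lim_{\omega\to\infty}\limsup_{n\to\infty}\max_{e,f}\Pr\big[|O(e)|\geq\omega,\ |I(f)|\geq\delta m,\ e\not\tovia f\big]=0.
$$
The same holds with $|O(e)|$ and $|I(f)|$ interchanged.
\end{lemma}

{\em Proof.} Choose $c>0$ such that $\sum_{i:b_i\neq1}a_i\geq cm$ for large $n$, and fix $\ell\geq2$. Explore from $e$, calling a tail {\em active} if it is found but unmatched. Stop when the number of active tails is zero or at least $\ell$, or after $\omega-1$ steps.

Before each step, consider the vertices which either have outdegree zero or have been discovered. If their total indegree is at least $cm/2$, call the step {\em good} if it hits one of them. Such a step lowers the number of active tails by one. Otherwise, call the step good if it discovers a vertex of outdegree at least $2$. Such a step raises the number of active tails, unless the vertex owns $e$, in which case it does not lower that number. For large $n$, each step is good with conditional probability at least $c/3$.

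The total indegree just considered never decreases. So in a run of good steps, those which discover a vertex of outdegree at least $2$ all come first, and a run of $2\ell+1$ good steps forces the number of active tails out of $(0,\ell)$. Hence the probability that $|O(e)|\geq\omega$ but we do not stop with at least $\ell$ active tails is at most
$$
\big(1-(c/3)^{2\ell+1}\big)^{\lfloor(\omega-1)/(2\ell+1)\rfloor}.
$$

Suppose we do stop with at least $\ell$ active tails. Now explore backwards from $f$, revealing the partners of the heads in $I(f)$ one at a time. If $e\not\tovia f$, none of these heads was matched in the first stage, and none is matched to an active tail. At each step this has conditional probability at most $1-\ell/m$. So the conditional probability that $|I(f)|\geq\delta m$ and $e\not\tovia f$ is at most $e^{-\delta\ell}$. Let $\omega\to\infty$ and then $\ell\to\infty$. The second assertion follows by reversing the arcs. \qed

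\medskip
We now define the global event. Let $\chi$ be the proportion of the $m^2$ pairs $(e,f)$ for which $e\tovia f$. Then for $x>0$,
\begin{equation}
(x/m)\phi_x\leq\chi\leq x/m+\phi_x,
\label{eqchi}
\end{equation}
and the same holds with $\psi_x$ in place of $\phi_x$. It suffices to prove the theorem along subsequences, so we may assume that $\chi$ converges in distribution to some $\chi_\infty$. Choose $\eps_n\downarrow0$ so slowly that $\Pr[\chi>\eps_n]\to\Pr[\chi_\infty>0]$, and set $\cE:=\{\chi>\eps_n\}$. Then
\begin{equation}
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\Pr[\cE\cap\{\chi\leq\eta\}]=0.
\label{eqplateau}
\end{equation}
For $h\geq2$, take $h$ uniformly random tails and $h$ uniformly random heads, independent of each other and of $G$. Let $\cE_h^+$ be the event that one of these tails has $|O(e)|\geq m/h^3$. Let $\cE_h^-$ be the event that one of these heads has $|I(f)|\geq m/h^3$.

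\begin{lemma}
\label{lemglobal}
We have $\Pr[\cE]\to\theta$, and for either sign,
\begin{equation}
\lim_{h\to\infty}\limsup_{n\to\infty}\Pr[\cE\triangle\cE_h^\pm]=0.
\label{eqEh}
\end{equation}
Moreover, for fixed $x\in\N$, uniformly over $x$-forward events $\cF$ and $x$-backward events $\cB$,
\begin{equation}
\Pr[\cF\cap\cB\cap\cE]-\theta\,\Pr[\cF]\Pr[\cB]\to0.
\label{eqthree}
\end{equation}
\end{lemma}

{\em Proof.} We use (\ref{eqchi}). Off $\cE$, the conditional probability of $\cE_h^+$ given $G$ is at most $h\phi_{m/h^3}\leq h^4\eps_n$. If $\chi>2h^{-1/2}$, then $\phi_{m/h^3}\geq h^{-1/2}$, and this conditional probability is at least $1-e^{-\sqrt h}$. The same applies to $\cE_h^-$, so (\ref{eqEh}) follows from (\ref{eqplateau}).

Let $E$ be the set of random tails in the definition of $\cE_h^+$, and explore from $E$ using a list independent of $E$. By (E1), the event $\cE_h^+$ implies $T_h\geq m/h^3$. So $\limsup\Pr[\cE_h^+]\leq\theta$.

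Conversely, suppose $T_h\geq m/h$, and let $k^*$ be the first $k$ with $S_k\geq m/h^2$. For large $n$ we have $k^*<T_h$. The vertices discovered before time $k^*$ own fewer than $m/h^2$ tails. So with conditional probability at least $1-1/h-o(1)$, the $h$ random tails are distinct and none belongs to such a vertex. In that case (E2) gives $|O(E)|\geq k^*$, so that $|O(E)|\geq S_{k^*}\geq m/h^2$ and $\cE_h^+$ occurs. Hence $\liminf\Pr[\cE_h^+]\geq\theta_h-1/h$. With (\ref{eqEh}), these bounds give $\Pr[\cE]\to\theta$.

Given the random tails, $\cF\cap\cE_h^+$ is $(x+h\lceil m/h^3\rceil)$-forward. By Lemma \ref{lemindep},
$$
\big|\Pr[\cF\cap\cE_h^+\cap\cB]-\Pr[\cF\cap\cE_h^+]\Pr[\cB]\big|\leq2x/h^2+o(1).
$$
Letting $h\to\infty$ and using (\ref{eqEh}), we obtain $\Pr[\cF\cap\cE\cap\cB]-\Pr[\cF\cap\cE]\Pr[\cB]\to0$. The same argument applied to $\cF$ and the backward event $\cE_h^-$ gives $\Pr[\cF\cap\cE]-\Pr[\cF]\Pr[\cE]\to0$. Both limits are uniform, and (\ref{eqthree}) follows. \qed

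\begin{lemma}
\label{lemproduct}
We have
\begin{equation}
\lim_{n\to\infty}\max_{e,f}\Pr[\{e\tovia f\}\setminus\cE]=0
\label{eqoff}
\end{equation}
and
\begin{equation}
\lim_{\omega\to\infty}\limsup_{n\to\infty}\max_{e,f}\Pr\big[\cE\cap\{|O(e)|\geq\omega,\ |I(f)|\geq\omega,\ e\not\tovia f\}\big]=0.
\label{eqon}
\end{equation}
\end{lemma}

{\em Proof.} Let $\delta>0$. By (\ref{eqsmall}) we have $\Pr[e\tovia f,\ |I(f)|\leq\delta m]\leq\delta$. Also by (\ref{eqsmall}), the expected number of tails $e'$ with $e'\tovia f$ and $|O(e')|\leq\delta^2m$ is at most $\delta^2m$. So this number exceeds $\delta m/2$ with probability at most $2\delta$. If it does not, and $|I(f)|>\delta m$, then $\phi_{\delta^2m}\geq\delta/2$. In that case $\chi\geq\delta^3/2$, and $\cE$ occurs provided $n$ is large. So the probability in (\ref{eqoff}) is eventually at most $3\delta$.

For (\ref{eqon}), fix $h$, and let $f_1,\ldots,f_h$ be the random heads defining $\cE_h^-$. Call a probability {\em negligible} if it tends to zero uniformly in $e,f$ when we let $n\to\infty$ and then $\omega\to\infty$. By Lemma \ref{lemconnect}, apart from an event of negligible probability, $\cE_h^-$ and $|O(e)|\geq\omega$ together imply that $e\tovia f_i$ for some $i$. By (\ref{eqsmall}), this in turn implies $|O(e)|\geq m/h^2$, apart from an event of probability at most $1/h$. By the second part of Lemma \ref{lemconnect}, if $|O(e)|\geq m/h^2$ and $|I(f)|\geq\omega$, then $e\tovia f$ apart from an event of negligible probability. So the left side of (\ref{eqon}) is at most $\limsup\Pr[\cE\setminus\cE_h^-]+1/h$. Now let $h\to\infty$. \qed

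\medskip
It remains to compute the local probabilities.

\begin{lemma}
\label{lemlimit}
If $F:[0,1]\to[0,1]$ is nondecreasing and Lipschitz, then
$$
\lim_{\omega\to\infty}\limsup_{n\to\infty}\big(|\E F(\psi_\omega)-\E F(\sigma)|+|\E F(\phi_\omega)-\E F(\tau)|\big)=0.
$$
\end{lemma}

{\em Proof.} By symmetry we need only consider $\psi_\omega$. Let $E_\delta$ contain each tail independently with probability $\delta$, independently of $G$, and set $Z_\delta:=|O(E_\delta)|/m$. This is the proportion of heads $f$ such that $E_\delta$ contains one of the $|I(f)|$ tails $e$ with $e\tovia f$. Therefore
$$
\E(\psi_\omega-Z_\delta)_+\leq(1-\delta)^\omega;\qquad\E(Z_\delta-\psi_\omega)_+\leq\delta\omega.
$$
Taking $\delta=\omega^{-1/2}$ in the first bound and $\delta=\omega^{-2}$ in the second, we see that it suffices to show that $Z_\delta$ converges in distribution to $\sigma$, as $n\to\infty$ and then $\delta\downarrow0$.

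Explore from $E_\delta$, using labels independent of $E_\delta$. Number the vertices as in (C3). The vertices after the first $j$ contribute at most $b_{j+1}/m\leq1/j$ to the variance of $\hat S(s)/m$. Hence the finite-dimensional distributions of $\hat S(s)/m$, $0<s<1$, converge to those of $g$. Let $W(s)$ be the number of tails which are in $E_\delta$ or belong to a vertex discovered by time $H(s)$. Then $H(s)/m\toP s$ and $W(0)/m\toP\delta$, while the finite-dimensional distributions of $W(s)/m$ converge to those of $\delta+(1-\delta)g(s)$.

Let $s\in(0,1)$, and take $0=u_0<\cdots<u_J=s$ with gaps smaller than $\delta(1-s)$. If $W(u_j)>H(u_{j+1})$ for all $j<J$, then the exploration takes at least $H(s)$ steps. If $\sigma>s$, then $\delta>u_1$, and for $1\leq j<J$ we have
$$
\delta+(1-\delta)g(u_j)\geq u_j+\delta(1-s)>u_{j+1}.
$$
It follows that $\liminf\Pr[Z_\delta>s']\geq\Pr[\sigma>s]$ whenever $s'<s$.

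Conversely, if $W(u)<H(u)$, then the exploration takes fewer than $H(u)$ steps. So for any finite set $\Sigma\subset(0,s)$,
$$
\liminf\Pr[Z_\delta<s]\geq\Pr[g(u)<u-\delta\mbox{ for some }u\in\Sigma].
$$
Since $g$ is right-continuous, the right hand side increases to $\Pr[\sigma<s]$ as $\delta\downarrow0$ and $\Sigma$ exhausts the rationals in $(0,s)$. The two bounds give the required convergence. \qed

\begin{lemma}
\label{lemtest}
Fix $k,d$ and $\omega$. Given distinct vertices $v_1,\ldots,v_k$ with indegrees and outdegrees at most $d$, let $\cF$ be the event that each $v_i$ has a tail $e$ with $|O(e)|\geq\omega$. Let $\cB$ be the event that each $v_i$ has a head $f$ with $|I(f)|\geq\omega$. Then, uniformly in the choice of vertices,
\begin{align*}
\Pr[\cF]&=\E\prod_{i=1}^k\big(1-(1-\phi_\omega)^{b_{v_i}}\big)+o(1);\\
\Pr[\cB]&=\E\prod_{i=1}^k\big(1-(1-\psi_\omega)^{a_{v_i}}\big)+o(1).
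\end{align*}
\end{lemma}

{\em Proof.} Fix $r\leq kd$. Call a sequence $(e_1,\ldots,e_r)$ of distinct tails {\em regular} if the owner of each has indegree at most $\sqrt m$ or outdegree at least $\omega$. To decide which of the events $\{|O(e_j)|\geq\omega\}$ occur, explore from $e_1,\ldots,e_r$ in turn. Reuse arcs that are already known, and stop each exploration as soon as it has found $\omega$ tails. This uses at most $r\omega$ heads from the list.

Run this procedure for two regular sequences with the same list. An exploration stops on reaching a vertex of outdegree at least $\omega$. So the two outcomes agree, unless one of the first $r\omega$ heads belongs to an owner of one of the $2r$ starting tails whose outdegree is less than $\omega$. By regularity, this has probability at most $2r^2\omega/\sqrt m$. Thus, up to a uniform error of $o(1)$, the law of the outcome is the same for all regular sequences.

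For large $n$, the tails of $v_1,\ldots,v_k$ form a regular sequence. A sequence of $r$ independent uniform tails is also regular with probability $1-o(1)$, since at most $\omega\sqrt m$ tails have an owner with indegree above $\sqrt m$ and outdegree below $\omega$. For such a sequence, the $r$ events are conditionally independent given $G$, each with probability $\phi_\omega$. This gives the first formula, and the second follows by symmetry. \qed

\medskip
{\em Proof of Theorem \ref{thlaw}.} Call a vertex {\em large} if it has a tail $e$ with $|O(e)|\geq\omega$ and a head $f$ with $|I(f)|\geq\omega$. Let $N_\omega$ be the number of large vertices. Every vertex in a strong component of size at least $\omega$ is large, so
\begin{equation}
L_1\leq N_\omega+\omega;\qquad L_1+L_2\leq N_\omega+2\omega.
\label{equpper}
\end{equation}

Let $P_0$ be the number of ordered pairs of distinct vertices $u,v$ with $u\tovia v$. Let $P_1$ be the number of ordered pairs of large vertices lying in different strong components. Then $L_1(L_1-1)\leq P_0$ and $N_\omega(N_\omega-L_1)\leq P_1$. By (C1), the proportion of vertices with a degree exceeding $d$ is small when $d$ is large, uniformly in $n$. To each pair of the remaining vertices we apply Lemma \ref{lemproduct}, with a union bound over at most $2d^2$ choices of $(e,f)$. This shows that $n^{-2}\E[P_0{\bf 1}_{\cE^c}]$ and $n^{-2}\E[P_1{\bf 1}_\cE]$ tend to zero as $n\to\infty$ and then $\omega\to\infty$. Together with (\ref{equpper}), this gives
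\begin{equation}
\lim_{\omega\to\infty}\limsup_{n\to\infty}n^{-1}\E\big[\,|L_1-N_\omega{\bf 1}_\cE|+L_2\,\big]=0.
\label{eqclose}
\end{equation}
In particular, $L_2/n\toP0$.

Fix $k\in\N$. Then $\E[(N_\omega/n)^k{\bf 1}_\cE]$ is the probability that $\cE$ occurs and that $k$ independent uniform vertices $v_1,\ldots,v_k$ are all large. Condition on these vertices. By (C1), at the cost of an arbitrarily small error we may suppose that they are distinct and have degrees at most some fixed $d$. The event in question is then $\cF\cap\cB\cap\cE$, with $\cF$ and $\cB$ as in Lemma \ref{lemtest}. Here $\cF$ is $kd\omega$-forward and $\cB$ is $kd\omega$-backward. By (\ref{eqthree}) and Lemmas \ref{lemtest} and \ref{lemlimit}, the conditional probability is
$$
\theta\;\E\prod_{i=1}^k\big(1-(1-\sigma)^{a_{v_i}}\big)\;\E\prod_{i=1}^k\big(1-(1-\tau)^{b_{v_i}}\big),
$$
up to an error which vanishes uniformly as $n\to\infty$ and then $\omega\to\infty$. Averaging over $v_1,\ldots,v_k$ and using (C1) and (\ref{eqclose}), we obtain
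$$
\E[(L_1/n)^k]\to\theta\,\E[\lambda(\sigma,\tau)^k],
$$
with $\sigma$ and $\tau$ independent. These are the moments of the bounded variable $\xi\lambda(\sigma,\tau)$, so the asserted convergence in distribution follows.

Finally, let $\cF'$ be the event that none of the $h$ random tails defining $\cE_h^+$ has $|O(e)|\geq\omega$. For large $n$, this event is disjoint from $\cE_h^+$. Applying (\ref{eqthree}) conditionally on these tails gives $\Pr[\cF'\cap\cE]=\theta\,\E[(1-\phi_\omega)^h]+o(1)$. So by Lemma \ref{lemlimit},
$$
\theta\,\E[(1-\tau)^h]\leq\limsup_{n\to\infty}\Pr[\cE\setminus\cE_h^+].
$$
Letting $h\to\infty$ and using (\ref{eqEh}), we get $\theta\,\Pr[\tau=0]=0$. By symmetry, $\theta\,\Pr[\sigma=0]=0$ as well. \qed

\end{document}
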